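\documentclass[onecolumn,amsmath,amssymb,prb]{revtex4}
\begin{document}
\title{Rigorous phase diagrams of platelet mixtures in the Zwanzig model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Mixtures of large thin and small thick hard platelets with three allowed
orientations are analysed without approximating the free energy. For strongly
asymmetric binary mixtures, all translation invariant Gibbs states are
determined in four ranges of activity. We prove a first order isotropic to
nematic transition, an isotropic-nematic density inversion, and demixing into
two nematic fluids. For suitable size ratios the same mixture demixes, remixes
and demixes again as the chemical potential of the small platelets is raised.
A third component produces an isotropic-nematic-nematic triple point.
Coexistence activities and densities are obtained to leading order, with error
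bounds.
\end{abstract}
\maketitle

\section{Introduction}
Dispersions of plate-like colloids can order and demix through excluded volume
alone. An isotropic to nematic (I-N) transition follows from Onsager's argument
\cite{onsager}, and in gibbsite suspensions a spread in thickness can make the
isotropic phase denser than the coexisting nematic \cite{kooij,wensink}. Harnau,
Rowan and Hansen \cite{hrh} studied binary mixtures in Zwanzig's model
\cite{zwanzig}, using a fundamental measure free energy
\cite{rosenfeld,cuesta}. They found I-N coexistence, demixing into two nematic
phases (N$_1$-N$_2$), triple points, and mixtures whose I-N gap closes before the
N$_1$-N$_2$ gap opens. Later density functional work has covered columnar phases
and interfaces \cite{bier}, continuous orientations \cite{phillips} and
polydisperse boards \cite{boards}. All these phase diagrams rest on approximate
functionals whose error at the transitions is unknown.

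Rigorous results are much scarcer. The closest is due to Disertori, Giuliani and
Jauslin \cite{dgj}, who proved that one species of hard plates with finitely many
orientations has a nematic phase. Their theorem does not concern mixtures or the
order of any transition. Entropic demixing has been proved for a lattice mixture
\cite{frenkel} and for Widom-Rowlinson models \cite{ruelle71,bkl,mazel}, where
unlike spheres exclude each other while like spheres interact weakly or not at
all. To our knowledge neither I-N nor N$_1$-N$_2$ coexistence has been proved for
a mixture of hard platelets.

In this paper we prove both for the model of Ref.~\cite{hrh}, at large size
asymmetry, and show that no other periodic phase competes with them. The
difficulty is that interfaces between species and between orientations have
widely different widths, while the phases are not related by symmetry.
Section~\ref{sec3} treats all interfaces together. It uses the contour language
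of Pirogov-Sinai theory \cite{zahradnik,bkl}, with an entropy inequality in place
of the usual cluster expansion. Section~\ref{sec4} identifies the pure phases.
The main result is stated in Sec.~\ref{sec5}, and Sec.~\ref{sec6} extends it to a
triple point.

\section{Model and excluded volumes}
\label{sec2}
Platelets of species $i=1,2$ are hard cuboids of size $D_i\times D_i\times L_i$,
with $0\le L_1\le L_2\le D_2\le D_1$. Their centres move continuously and their
normals point along $\alpha=x,y$ or $z$. We call $s=(i,\alpha)$ the {\em kind} of
a platelet. Its extent along the axis $\beta$ is
$S_{\beta,s}=D_i+(L_i-D_i)\delta_{\alpha,\beta}$. Two platelets overlap when
their separation lies in the box
\begin{equation}\label{E}
E_{st}=\{{\bf r}:\ |r_\beta|<(S_{\beta,s}+S_{\beta,t})/2,\ \ \beta=x,y,z\}.
\end{equation}
Distances are measured in the maximum norm, so the interaction range is at most
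$D_1$. Each kind of species $i$ has activity
$\lambda_s=\lambda_i\propto e^{\mu_i/k_BT}$. As in Ref.~\cite{hrh}, we fix the
chemical potential of the small platelets and vary that of the large ones:
\begin{equation}\label{range}
\lambda_2=\lambda,\qquad 0<\lambda_1\le4\lambda .
\end{equation}
Let $Z(V)$ be the grand partition function of platelets centred in $V$. The
reduced pressure is $p=\lim|\Lambda|^{-1}\ln Z(\Lambda)$, the limit being taken
over cubes.

A Gibbs state is a probability measure on infinite configurations $\omega$ which
is grand canonical in every bounded region, given the platelets outside. We use
three standard facts \cite{ruelle70,gh,georgii}. Translation invariant Gibbs
states exist. When the activities converge, any sequence of such states has a
subsequence converging, with its densities $\rho_s$, to such a state for the
limiting activities. A Gibbs state invariant under a lattice of translations is a
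mixture of ergodic Gibbs states. We also use the insertion identity \cite{nz}
\begin{equation}\label{gnz}
\Big\langle\sum_{a\in\omega}f(a,\omega\setminus a)\Big\rangle
=\sum_s\lambda_s\int d{\bf r}\,
\big\langle f(({\bf r},s),\omega)\,\chi({\bf r},s,\omega)\big\rangle ,
\end{equation}
where $\chi=1$ if a platelet of kind $s$ can be added at ${\bf r}$, and $\chi=0$
otherwise. It bounds all correlation functions by products of activities.

With fixed platelets $\omega$ outside a cube, the partition function
$Z(\Lambda|\omega)$ lies between $Z(\Lambda)$ and that of the cube without a
boundary layer of width $D_1$. Hence $\ln Z(\Lambda|\omega)=p|\Lambda|+o(|\Lambda|)$,
uniformly in $\omega$. Applying Jensen's inequality to a ratio of such partition
functions shows that every translation invariant Gibbs state obeys
\begin{equation}\label{tangent}
p(\{\lambda'_s\})\ge p(\{\lambda_s\})+\sum_s\rho_s\ln(\lambda'_s/\lambda_s)
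\end{equation}
for arbitrary, possibly orientation dependent, activities $\lambda_s'$.

The relevant excluded volumes are
\begin{equation}\label{volumes}
|E_{(i,\alpha)(i,\alpha)}|=8D_i^2L_i,\qquad
|E_{(2,\alpha)(2,\beta)}|\le8D_2^3,\qquad
|E_{(1,\alpha)(2,\alpha)}|\le8D_1^2L_2 .
\end{equation}
Thus $\lambda D_2^3$ measures the tendency of the small platelets to align, and
$\lambda D_1^2L_2$ the tendency of aligned species to separate. Each number may be
small or large, which leads to the four regimes of Table~\ref{tab}. We assume
throughout that, in one row of the table,
\begin{equation}\label{hyp}
\varepsilon\le c_0,\qquad u\ge C_0\ln(2D_1/\ell_0),
\end{equation}
where $c_0$ is a sufficiently small and $C_0$ a sufficiently large absolute
constant. The letters $c$, $C$ and the symbol $O(\cdot)$ also refer to absolute
constants, independent of $c_0$ and $C_0$. Examples satisfying (\ref{hyp}) are
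given in Sec.~\ref{sec5}.

\begin{table}[h]
\caption{The four regimes, with the large parameter $u$, the small parameter
$\varepsilon$, the shortest relevant length $\ell_0$, and the candidate phases.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
regime&$u/\lambda$&$\varepsilon/\lambda$&$\ell_0$&labels\\ \hline
(a)&$D_1^2D_2$&$\max(D_2^3,\,D_1^2L_2)$&$D_2$&I, N$_\alpha$\\
(b)&$D_1^2L_2$&$\max(D_2^3,\,D_1^2L_1)$&$L_2$&I, N$_{1,\alpha}$, N$_{2,\alpha}$\\
(c)&$D_2^3$&$D_1^3L_2/D_2$&$D_2$&N$_\alpha$\\
(d)&$\min(D_2^3,\,D_1^2L_2)$&$\max(D_2^2L_2,\,D_1^2L_1)$&$L_2$&N$_{1,\alpha}$, N$_{2,\alpha}$
\end{tabular}
\end{ruledtabular}
\end{table}

Each candidate phase has a label $q$ and a set $Q_q$ of {\em native} kinds:
\begin{equation}
Q_{\rm I}=\{(2,x),(2,y),(2,z)\},\qquad
Q_{{\rm N}_\alpha}=\{(1,\alpha),(2,\alpha)\},\qquad
Q_{{\rm N}_{i,\alpha}}=\{(i,\alpha)\}.
\end{equation}
The other kinds are {\em foreign}. The ideal gas pressures
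$p_q=\sum_{s\in Q_q}\lambda_s$ equal $3\lambda$, $\lambda_1+\lambda$ and
$\lambda_i$, respectively. By (\ref{volumes}), native pairs satisfy
$\lambda|E_{st}|\le8\varepsilon$. If we keep only the native kinds and multiply
their activities by $\xi\le1$, Eq.~(\ref{gnz}) gives
$\rho_s\ge\xi\lambda_s(1-C\varepsilon)$ in any finite volume. Integration over
$\ln\xi$ yields
\begin{equation}\label{plower}
p\ge(1-C\varepsilon)\max_qp_q .
\end{equation}

\section{Contour theory for hard platelets}
\label{sec3}
For a length $X$, let $\bar X$ be the power of two in $(X/16,X/8]$, in any fixed
unit. A {\em grid} is a tiling of space by translates of a closed box with a
corner at the origin. The null event that a centre lies on the face of a box is
ignored. We use the following grids, at most six in any regime.

{\em Cubes} of side $\bar D_2$ are used in regimes (c) and (d). A cube is a
{\em void} if it contains no centre. Otherwise its {\em state} is the orientation
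of the platelets centred in it.

{\em Thick $\alpha$-slabs}, with side $\bar D_2$ along $\alpha$ and $\bar D_1$
along the other two axes, are used in (a) and (b). Such a slab is a void if it
contains no centres except possibly those of kind $(2,\alpha)$.

{\em Thin $\alpha$-slabs}, with $\bar L_2$ in place of $\bar D_2$, are used in (b)
and (d). Such a slab is a void if it contains no centre. Any $\alpha$-slab that
is not a void has state ``yes'' if it contains a centre of kind $(1,\alpha)$, and
``no'' otherwise.

Three overlap rules follow from (\ref{E}). Platelets of different orientations
overlap if their distance is at most $D_2/4$. If both are large, a distance of at
most $D_1/4$ suffices. Finally, a platelet $(1,\alpha)$ overlaps every platelet of
another orientation within $D_2/4$ along $\alpha$ and $D_1/4$ laterally, and also
every platelet $(2,\alpha)$ within $L_2/4$ along $\alpha$ and $D_1/4$ laterally.
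The first rule makes the state of a cube well defined. The first and third give:

(P1) {\em Touching non-void boxes of one grid have the same state.}

A point that lies in no void is {\em regular}, and is labelled in two steps. In
(a) and (b) its label is N$_\alpha$ if its thick $\alpha$-slab says yes, and I if
all three say no. By the second rule at most one says yes. In (c) and (d) its
label is N$_\alpha$, where $\alpha$ is the state of its cube. Next, in (b) and
(d), N$_\alpha$ is replaced by N$_{1,\alpha}$ if the thin $\alpha$-slab says yes,
and by N$_{2,\alpha}$ otherwise. A thin $\alpha$-slab can say yes only if the
first step gave N$_\alpha$. In (b) this holds because it lies inside the thick
slab, and in (d) by the third rule. The definitions and the same rules give:

(P2) {\em A platelet centred at a regular point is native to the label of that
point.}

Whether a regular point has label $q$ is decided by its states in certain
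{\em test grids}. For I these are the three thick grids. For N$_\alpha$ it is the
thick $\alpha$-grid or the cube grid. For N$_{1,\alpha}$ it is the thin
$\alpha$-grid alone. For N$_{2,\alpha}$ they are the thin $\alpha$-grid and the
test grid of N$_\alpha$.

(P3) {\em If $s,t\in Q_q$ and a box $B$ with sides $B_\beta$ belongs to a test
grid of $q$, then}
\begin{equation}\label{P3}
\lambda|E_{st}|\Big(1+\sum_\beta\frac{S_{\beta,s}+S_{\beta,t}}{2B_\beta}\Big)
\le C\varepsilon .
\end{equation}
Indeed the bracket is at most $49$, except in regime (c), where it is at most
$49D_1/D_2$. That extra factor is included in $\varepsilon$.

(P4) {\em The total weight of the configurations allowed inside a union $U$ of
voids is at most $\exp[(p-\lambda/2)|U|]$.}

In (a) and (b) each point of $U$ admits at most one kind, of activity $\lambda$,
while $p\ge3\lambda/2$ by (\ref{plower}). In (c) and (d) the voids are empty and
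$p\ge\lambda/2$.

We also tile space with cubic {\em cells} of side $\ell=\bar\ell_0$ and cubic
{\em blocks} of side $R=16\bar D_1>D_1$. Every box is a union of cells and lies in
one block. A block holds $m=(R/\ell)^3$ cells, and
$\ln m\le15\ln(2D_1/\ell_0)$. We put
\begin{equation}
\tau=\frac{\lambda}{20}\min_B|B|\ge cu,\qquad \delta=10^{-6}m^{-2}.
\end{equation}
By (\ref{hyp}), $\tau/\ln m$ is as large as we wish. The aim of this section is
the estimate
\begin{equation}\label{peierls}
\nu(\mbox{all boxes of ${\cal S}$ are voids})\le e^{-\tau|{\cal S}|/4},
\end{equation}
for every finite set ${\cal S}$ of boxes and every Gibbs state $\nu$ invariant
under translations by whole blocks.

Call a block {\em bad} if it contains a void or touches a block that does, and
{\em good} otherwise. Touching blocks count as neighbours. A {\em contour} is a
connected component of bad blocks, recorded together with its voids and the
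states of the boxes touching each void in its own grid. Its size is its number of
voids. The {\em hull} of a finite contour consists of the contour and the finite
components of its complement. Two hulls are either nested or do not touch. The
exterior boundary of a finite connected set of blocks is connected \cite{timar}.
The blocks touching a hull from outside are good, so by (P1) they all have the
same states, which define the {\em outer label} of the contour.

A contour of size $n$ spans at most $3n$ blocks in each direction, so its hull has
at most $27n^3$ blocks. Its voids form a connected set in the graph that links
boxes whose blocks are at most three steps apart. This graph has degree at most
$\Delta=7^3\cdot6m$, and hence at most $(e\Delta)^n$ connected sets of size $n$
through a given box. The number of possible contours of size $n$ whose hull
contains a given block is therefore
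\begin{equation}\label{count}
{\cal N}_n\le6m(6n+1)^3(e\Delta)^n4^{26n}\le m^{Cn}.
\end{equation}

Let $\Lambda$ be a large cube of blocks, and consider configurations in $\Lambda$
with no centre in its outermost layer of blocks. Boxes outside $\Lambda$ are
ignored. All boxes of that layer are voids of one contour, the {\em frame}. A
{\em pattern} $\pi$ of a configuration is a family of its contours which includes
the frame and, with each member, all contours whose hulls contain that member. Let
$|\pi|$ be its number of voids and $Z_\pi$ the total weight of the configurations
having $\pi$ as a pattern. We claim that
\begin{equation}\label{pattern}
Z_\pi\le2\exp(p|\Lambda|-\tau|\pi|).
\end{equation}

Call the contours outside $\pi$ {\em free}. Their hulls do not meet the contours
of $\pi$. Inside each outermost free hull, overwrite all states by those found
just outside it. Every box that is not a void of $\pi$ now has a state, and (P1)
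still holds. The new states are determined by $\pi$ alone, because they propagate
from the recorded neighbours of its voids. They divide $\Lambda$ into the union
$U$ of the voids of $\pi$ and regions $V_q$ with label $q$. Let $\partial V_q$ be
the part of $V_q$ within distance $D_1$ of its complement, and let
$v=\sum_{B\in\pi}|B|$, so that $v/6\le|U|\le v$.

A segment leaving $V_q$ must meet a void of $\pi$. Hence $\partial V_q$ lies in
the contours of $\pi$, where nothing was overwritten. By (P2) it contains no
foreign centres. Moreover $\sum_q|\partial V_q|\le27R^3|\pi|\le27mv$. Let $W_q$ be
the number of cells of $V_q$ that contain a foreign centre. We distinguish two
cases.

a) Suppose that $W_q\le\delta|V_q|/\ell^3$ for all $q$. We drop the interactions
between different regions. Appendix~\ref{appA} shows that the weight $Z^*(V_q)$ of
the configurations permitted in $V_q$ obeys
\begin{equation}\label{glue}
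\ln Z^*(V_q)\le p|V_q|+\sum_{s,t\in Q_q}\lambda_s\lambda_tJ_{st}
+27m\delta|\partial V_q|\sum_{s\in Q_q}\lambda_s ,
\end{equation}
where
\begin{equation}\label{J}
J_{st}=\int_{E_{st}}d{\bf e}\;
\big|\{{\bf r}\in V_q:\ {\bf r}+{\bf e}\notin V_q\}\big| .
\end{equation}
For a point counted in (\ref{J}), either ${\bf r}+{\bf e}\in U$, or the segment
from ${\bf r}$ to ${\bf r}+{\bf e}$ meets a void of $\pi$ in a test grid of $q$.
The points whose segment meets a given box $B$ fill a volume
$|B|(1+\sum_\beta|e_\beta|/B_\beta)$. So (P3) gives
$\lambda J_{st}\le C\varepsilon v$. Summed over $q$, the last term of (\ref{glue})
is at most $12\cdot27^2m^2\delta\lambda v<\lambda v/100$. Together with (P4), this
bounds the contribution of case a) by
\begin{equation}
\exp\Big[p|\Lambda|-\Big(\frac1{12}-\frac1{100}-C\varepsilon\Big)\lambda v\Big]
\le\exp(p|\Lambda|-\tau|\pi|).
\end{equation}

b) Suppose that $W_q>\delta M$ for some $q$, where $M=|V_q|/\ell^3$. By (P2) the
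foreign centres in $V_q$ lie in outermost free hulls with outer label $q$. If
$k_n$ of these contours have size $n$, then $\sum_n27mn^3k_n>\delta M$. For some
$n$ we must therefore have
\begin{equation}
k=k_n>\theta_nM,\qquad\theta_n=\frac{\delta\,2^{-n}}{27mn^3}.
\end{equation}
Adding these $k$ contours to $\pi$ gives a pattern with $|\pi|+kn$ voids. They are
chosen among at most $M{\cal N}_n$ candidates, which can be done in at most
$(eM{\cal N}_n/k)^k\le(e{\cal N}_n/\theta_n)^k$ ways. Since $|\pi|$ is bounded for
fixed $\Lambda$, we may use downward induction and assume (\ref{pattern}) for all
larger patterns. There are at most seven labels, so case b) contributes at most
\begin{equation}
14\,e^{p|\Lambda|-\tau|\pi|}\sum_{n\ge1}\sum_{k\ge1}
\Big(\frac{e{\cal N}_ne^{-\tau n}}{\theta_n}\Big)^k
\le e^{p|\Lambda|-\tau|\pi|},
\end{equation}
by (\ref{count}) and the largeness of $\tau/\ln m$. The two cases together prove
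(\ref{pattern}).

If all boxes of a set ${\cal S}$ in $\Lambda$ are voids, the frame and the
contours whose hulls contain a box of ${\cal S}$ form a pattern with
$|\pi|\ge|{\cal S}|$. The weight of this event is thus at most
\begin{equation}
2e^{p|\Lambda|-\tau|{\cal S}|/2}
\exp\Big[(|{\cal S}|+1)\sum_n{\cal N}_ne^{-\tau n/2}\Big]
\le6\,e^{p|\Lambda|-\tau|{\cal S}|/4}.
\end{equation}
Condition a Gibbs state on the platelets in the outermost layer and beyond. Since
the conditional partition function is $e^{p|\Lambda|+o(|\Lambda|)}$, we obtain
(\ref{peierls}) with an extra factor $e^{o(|\Lambda|)}$, uniformly for all
${\cal S}$ inside that layer.

This factor is removed by a large deviation argument, in the spirit of
Ref.~\cite{biskup}. Fix ${\cal S}$ and place $J$ disjoint translates of it, by
whole blocks, inside the layer, with $J$ of order $|\Lambda|$. Let $I_j$ be the
indicator that the $j$th translate consists of voids. For $\theta>0$, Jensen's
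inequality and expansion of the product give
\begin{equation}
J\langle I_1\rangle\ln(1+\theta)\le
\ln\Big\langle\prod_j(1+\theta I_j)\Big\rangle
\le o(|\Lambda|)+J\ln\big(1+\theta e^{-\tau|{\cal S}|/4}\big).
\end{equation}
Letting $|\Lambda|\to\infty$ and then $\theta\to0$ proves (\ref{peierls}).

\section{Pure phases and nematic ordering}
\label{sec4}
Let $\nu$ be a Gibbs state that is ergodic under translations by whole blocks. By
(\ref{peierls}) and the counting that led to (\ref{count}), almost surely all
contours are finite and each block lies in finitely many hulls. A given block lies
in some hull with probability at most
\begin{equation}\label{hull}
\sum_n{\cal N}_ne^{-\tau n/4}\le e^{-\tau/8}.
\end{equation}
The blocks outside all hulls are good. They form a connected set, because a path
can be diverted along the exterior boundary of each outermost hull that it meets.
They therefore carry one label $q$, which by ergodicity is not random. We call it
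the label of $\nu$. Foreign platelets occur only inside hulls.

Appendix~\ref{appB} shows that there is at most one such state $\nu_q$ for each
label, and that it is an extremal Gibbs state. Any translate of $\nu_q$ is again
extremal and invariant under block translations, so it is one of these finitely
many states. As it depends continuously on the translation vector, it equals
$\nu_q$. Each $\nu_q$ is thus a homogeneous fluid, with no smectic, columnar or
crystalline order.

By ergodic decomposition, every translation invariant Gibbs state is a mixture of
the $\nu_q$. The same holds for a periodic state with any unit cell. Indeed its
average over the unit cell is such a mixture, and the decomposition into extremal
states is unique \cite{georgii}.

A permutation of the axes maps Gibbs states to Gibbs states and permutes the
labels. Nematic phases hence occur in triples, one for each director. By
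uniqueness, $\nu_{\rm I}$ is invariant under all permutations, so both species are
exactly isotropic in it. Likewise, each nematic phase is exactly uniaxial.

The densities follow from (\ref{gnz}) and (\ref{hull}). A native platelet can be
inserted at a given point unless it overlaps another native platelet, or one of
the 27 surrounding blocks lies in a hull. For a foreign kind, the number of
centres in a block vanishes unless the block lies in a hull, and its second moment
is at most $(5\lambda R^3)^2$. Using the Schwarz inequality in the latter case, we
find
\begin{equation}\label{dens}
\lambda_s(1-C\eta)\le\rho_s\le\lambda_s\quad(s\in Q_q),\qquad
\rho_s\le5\lambda e^{-\tau/16}\quad(s\notin Q_q),
\end{equation}
with
\begin{equation}
\eta=\varepsilon+e^{-\tau/20}\le\varepsilon+e^{-cu}.
\end{equation}

It remains to find which labels occur. In (\ref{tangent}), take
$\lambda'_s=\lambda_s$ for the native kinds and $\lambda'_s=\lambda_se^{-\tau}$ for
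the others. The ideal gas bound $p(\{\lambda_s'\})\le\sum_s\lambda_s'$ and
(\ref{dens}) give $p\le p_q+C\eta\lambda$. Comparison with (\ref{plower}) shows
that
\begin{equation}\label{select}
\nu_q\ \mbox{can exist only if}\quad p_q\ge\max_{q'}p_{q'}-C\eta\lambda .
\end{equation}
In particular N$_{2,\alpha}$ never occurs in regime (b). In every nematic phase
that occurs, the order parameter $[\rho_z-(\rho_x+\rho_y)/2]/\rho$ of the whole
mixture, for a director along $z$, equals $1-O(e^{-cu})$.

\section{Phase diagrams of binary platelet mixtures}
\label{sec5}
In regimes (a), (b) and (d) the possible phases form two families, according to
whether or not a large platelet is native. Let $\Gamma_+$ and $\Gamma_-$ be the
sets of $\lambda_1\in(0,4\lambda]$ at which the first and the second family occur.
They cover the interval, because Gibbs states exist. The ideal pressures of the
two families cross at $\lambda_1=\kappa\lambda$, where $\kappa=2$, $3$ and $1$,
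respectively. By (\ref{select}), $\lambda_1\ge(\kappa-C\eta)\lambda$ on $\Gamma_+$
and $\lambda_1\le(\kappa+C\eta)\lambda$ on $\Gamma_-$, so neither set is empty.

The total density $\rho_1$ of large platelets exceeds $\lambda/2$ in the first
family and is $O(\lambda e^{-cu})$ in the second. A limit of states from one
family is a mixture of the $\nu_q$ that satisfies the same density bound, so it
must contain a state of that family. Hence $\Gamma_\pm$ are closed in
$(0,4\lambda]$. By (\ref{tangent}), $\rho_1$ cannot decrease when $\lambda_1$
increases, so no point of $\Gamma_+$ lies below a point of $\Gamma_-$. The two
sets therefore share exactly one point $\lambda_1^*$. Finally, the one-sided
derivatives of the convex function $p$ with respect to $\ln\lambda_1$ are values of
$\rho_1$ in limiting Gibbs states, and $\rho_1$ is the same throughout a family. We
have proved our main result.

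{\em Assume (\ref{range}) and (\ref{hyp}). Every periodic Gibbs state is a mixture
of the homogeneous pure phases listed below, whose densities obey (\ref{dens}).
All the listed phases exist. The pressure is differentiable in $\lambda_1$ except
at $\lambda_1^*$, where the phases found on both sides coexist and $\rho_1$ jumps.
The values of $\lambda_1^*$ and of the coexisting densities $(\rho_1,\rho_2)$ hold
up to $O(\eta\lambda)$.}

(a) {\em Below $\lambda_1^*=2\lambda$ the only phase is I, and above it the phases
are the three nematics N$_\alpha$. The coexisting densities are $(0,3\lambda)$ and
$(2\lambda,\lambda)$.}

(b) {\em Below $\lambda_1^*=3\lambda$ the only phase is I, and above it the phases
are the three nematics N$_{1,\alpha}$. The coexisting densities are $(0,3\lambda)$
and $(3\lambda,0)$.}

(c) {\em For all $\lambda_1$ the phases are the three nematics N$_\alpha$, and
there is no transition.}

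(d) {\em Below $\lambda_1^*=\lambda$ the phases are the three nematics
N$_{2,\alpha}$, and above it the three nematics N$_{1,\alpha}$. The coexisting
densities are $(0,\lambda)$ and $(\lambda,0)$.}

In (a) and (b) the I-N gap grows in proportion to $e^{\mu_2/k_BT}$, to leading
order. In (b) the nematic expels the small platelets, as in Figs.~4(a,b) of
Ref.~\cite{hrh}. Case (d) is N$_1$-N$_2$ demixing.

With the particle volumes $v_i=D_i^2L_i$, the packing fractions of the coexisting
phases in (a) and (b) differ by
\begin{equation}
\phi_{\rm I}-\phi_{\rm N}=\kappa\lambda(v_2-v_1)+O\big(\eta\lambda(v_1+v_2)\big).
\end{equation}
The isotropic phase is thus the denser one whenever $v_2>(1+C\eta)v_1$, and the
less dense one whenever $v_1>(1+C\eta)v_2$. This establishes, for large diameter
ratios, a density inversion of the type reported in Refs.~\cite{kooij,wensink}.

One mixture can pass through several regimes as $\mu_2$ increases. Put
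$K=D_1/D_2$ and $w=\lambda D_2^3$, and take $K$ large and $L_1\le L_2/K^2$. Here
$\ll$ means smaller by a sufficiently large absolute factor. For $L_2/D_2=K^{-4}$,
condition (\ref{hyp}) holds in the windows
\begin{equation}
\mbox{(a)}\ \ K^{-2}\ln K\ll w\ll1,\qquad
\mbox{(c)}\ \ \ln K\ll w\ll K,\qquad
\mbox{(d)}\ \ K^2\ln K\ll w\ll K^4 .
\end{equation}
I-N coexistence is followed by a miscible nematic, and then by N$_1$-N$_2$
coexistence. This is the re-entrant sequence predicted in Figs.~5(a,b) of
Ref.~\cite{hrh}. For thicker small platelets, $L_2/D_2=K^{-1}$, the windows are
\begin{equation}
\mbox{(a)}\ \ K^{-2}\ln K\ll w\ll K^{-1},\qquad
\mbox{(b)}\ \ K^{-1}\ln K\ll w\ll1,\qquad
\mbox{(d)}\ \ \ln K\ll w\ll K,
\end{equation}
and the mixture demixes in all three.

\section{Triple point of a ternary mixture}
\label{sec6}
We now add a third species, with $L_1\le L_2\le L_3\le D_3\le D_2\le D_1$. We
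assume (\ref{hyp}) with $\ell_0=L_2$ and
\begin{equation}
u=\lambda\min(D_1^2L_2,\,D_2^2L_3),\qquad
\varepsilon=\lambda\max(D_1^2L_1,\,D_2^2L_2,\,D_3^4/L_3).
\end{equation}
For large $K$ this is satisfied, for example, by $(D_1,D_2,D_3)=(K^2,K,1)$,
$(L_1,L_2,L_3)=(K^{-4},K^{-2},1/2)$ and $\lambda=1/K$. The activities range over
the triangle
\begin{equation}
(\lambda_1,\lambda_2,3\lambda_3)=\lambda\,(x_1,x_2,x_3),\qquad
x_1+x_2+x_3=3,\qquad x_i\ge1/2 .
\end{equation}
The labels are N$_{1,\alpha}$, N$_{2,\alpha}$ and I, where I now has the three
kinds of species 3 as natives. Their ideal pressures are $\lambda x_1$,
$\lambda x_2$ and $\lambda x_3$.

We label points as in regime (b), but replace the thick slabs by $\alpha$-slabs of
size $\bar D_2\times\bar D_2\times\bar L_3$. Such a slab is a void if it is empty,
and says yes if it contains a centre of kind $(1,\alpha)$ or $(2,\alpha)$. All
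other kinds have extent at least $L_3$ along $\alpha$. They are therefore excluded
from a slab that says yes and from the slabs touching it. They are also excluded
from the new $\alpha$-slab through any point whose thin $\alpha$-slab says yes.
Similarly, a thin slab that says yes admits only the kind $(1,\alpha)$ in itself
and its neighbours. By the first overlap rule, applied to species 1 and 2, at most
one of the three new slabs through a point says yes. The labelling is thus
consistent and satisfies (P1) and (P2). The bracket in (\ref{P3}) is at most $49$
for the nematic labels and $49D_3/L_3$ for I, which gives (P3). Equation
(\ref{plower}) holds as before, and gives (P4) because voids are empty and
$\max_ix_i\ge1$. The rest of Secs.~\ref{sec3} and \ref{sec4} uses no other
geometric input and applies unchanged.

Let $\Gamma_i$ be the part of the triangle where a phase with native species $i$
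exists. The three sets cover the triangle. They are closed, by the argument of
Sec.~\ref{sec5} applied to the density of species $i$. By (\ref{select}),
$\Gamma_i$ does not meet the side $x_i=1/2$. The Knaster-Kuratowski-Mazurkiewicz
lemma \cite{kkm} states that three closed sets with these properties have a common
point. Using (\ref{select}) once more to locate it, we obtain:

{\em There are activities $\lambda_1,\lambda_2,3\lambda_3=\lambda(1+O(\eta))$ at
which an isotropic fluid coexists with two nematic fluids of different
composition. Counting the directors, there are exactly seven periodic pure
phases.}

\section{Conclusions}
First order I-N coexistence, N$_1$-N$_2$ demixing and the re-entrant sequence,
predicted by fundamental measure theory in Ref.~\cite{hrh}, are true properties of
the lamellar Zwanzig model at large size asymmetry. So is the I-N density
inversion. In the regimes considered the list of periodic phases is complete, and
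coexistence is fixed to leading order by equating the ideal gas pressures of the
native platelets.

The constants in (\ref{hyp}) have not been optimized, and the proof requires size
ratios far beyond those of the numerical work. All the phases have small packing
fractions. The crossovers between regimes are not covered. They should contain the
critical points and the triple point of the {\em binary} mixture, which remain
unproved, as does the first order character of the monodisperse transition.
Continuous orientations would require a different method, since the proof relies
on a finite cost for every interface between directors.

\begin{appendix}
\section{Partition function of a nearly pure region}
\label{appA}
We prove (\ref{glue}) for any finite union $V$ of $M$ cells and any set $Q$ of
native kinds. Let $W$ count the cells that contain a foreign centre. Then $Z^*(V)$
is the weight of the configurations in $V$ with $W\le\delta M$ and no foreign
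centre in $\partial V$.

Embed $V$ in a large cubic torus $T$ of $N$ cells. Multiply the grand canonical
weights on $T$ by $e^{-hW}$, and denote the resulting partition function and
averages by $Z_h(T)$ and $\langle\cdot\rangle_h$. The mean $\langle W\rangle_h$ is
continuous in $h$ and vanishes as $h\to\infty$. If $\langle W\rangle_0\le\delta N$
take $h=0$, and otherwise take $h>0$ with $\langle W\rangle_h=\delta N$. In both
cases a given cell contains a foreign centre with probability at most $\delta$.
Jensen's inequality for $Z_0/Z_h=\langle e^{hW}\rangle_h$ gives
\begin{equation}\label{A1}
\ln Z_h(T)+h\delta N\le\ln Z_0(T).
\end{equation}

Next we use an entropy inequality of Han-Shearer type \cite{han,madiman}. As
reference measure in each cell, take the ideal gas weights, multiplied by $e^{-h}$
if a foreign centre is present. The ensemble has density $1/Z_h(T)$, on
non-overlapping configurations, with respect to the product of these finite
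measures. For disjoint sets of cells $A$ and $A'$, let $H(A|A')$ be minus the mean
logarithm of the conditional density of the configuration in $A$, given that in
$A'$. Then
\begin{equation}
H(T)=\ln Z_h(T),\qquad
H(V|T\setminus V)=\langle\ln Z_h(V|\omega)\rangle_h ,
\end{equation}
where $\omega$ is the configuration outside $V$. Number the cells and put
$H_j=H(j|1,\dots,j-1)$, so that $\sum_jH_j=H(T)$. By the chain rule, and because
further conditioning cannot raise an entropy,
$H(A|T\setminus A)\le\sum_{j\in A}H_j$. Sum this over the $N$ translates $A$ of $V$
by whole cells. They all have the same conditional entropy, and they cover each
cell $M$ times. Hence
\begin{equation}\label{A2}
\langle\ln Z_h(V|\omega)\rangle_h\le\frac MN\ln Z_h(T).
\end{equation}

For $s\in Q$, let $X_s(\omega)\subset\partial V$ be the set of positions at which a
platelet of kind $s$ would overlap $\omega$. Take a configuration counted in
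$Z^*(V)$ and delete its platelets of kind $s$ in $X_s$, for each $s\in Q$. The
remainder is compatible with $\omega$, since its foreign platelets are too far from
the boundary to interact with it. The deleted platelets have total weight at most
$\exp(\sum_s\lambda_s|X_s|)$. The value of $W$ is unchanged, so
\begin{equation}\label{A3}
\ln Z^*(V)\le h\delta M+\ln Z_h(V|\omega)+\sum_{s\in Q}\lambda_s|X_s(\omega)|.
\end{equation}
Native platelets of kind $t$ have density at most $\lambda_t$ on the torus, by
(\ref{gnz}). The probability of finding a foreign centre within distance $D_1$ of a
given point is at most $27m\delta$. Thus
\begin{equation}\label{A4}
\langle|X_s|\rangle_h\le\sum_{t\in Q}\lambda_tJ_{st}+27m\delta|\partial V|.
\end{equation}
Average (\ref{A3}) and insert (\ref{A2}) and (\ref{A1}). The first two terms on the
right add up to at most $(|V|/|T|)\ln Z_0(T)$. Periodic boundary conditions only
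add constraints, so the upper limit of this quantity as $|T|\to\infty$ is at most
$p|V|$. With (\ref{A4}) this proves (\ref{glue}).

\section{Uniqueness of the phase with a given label}
\label{appB}
We use disagreement percolation \cite{berg,hofer}. Draw $\omega$ and $\omega'$
independently from two ergodic states $\nu$ and $\nu'$ with the same label. Join
overlapping platelets, which necessarily belong to different samples. We first
show that all clusters are almost surely finite.

Suppose that an infinite self-avoiding path starts in a given block. Follow it and
record each native platelet. On meeting a foreign platelet, record the outermost
contour of its sample whose hull contains it, and resume after the last platelet
of the path that belongs to this sample and is centred in this hull. The result is
an infinite sequence of distinct items, each within distance $D_1$ of the previous
one. Here a contour is located by its hull. Consecutive platelets in the sequence
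overlap.

Deleting platelets preserves voids. By (\ref{gnz}) and (\ref{peierls}), the mean
number of such sequences of length $k$ is therefore at most the sum over all
possible sequences, with weight $\lambda_s\,d{\bf r}$ for each platelet and
$e^{-\tau n/4}$ for each contour of size $n$. We sum from the last item backwards.
A platelet following a platelet contributes at most $C\varepsilon\le1/4$. A contour
of size $n$ has at most $Cn^3$ blocks within reach, so a platelet following it
contributes at most $Cn^3\lambda R^3$. Charge to each contour the extra factor
$4Cn^3(1+\lambda R^3)$, which pays for locating the next item. Every platelet then
contributes at most $1/4$, and every contour at most
\begin{equation}
C'(1+\lambda R^3)\sum_nn^3{\cal N}_ne^{-\tau n/4}\le\frac14 ,
\end{equation}
with $C'$ an absolute constant, because $\lambda R^3\le20\tau m$. The mean number
of sequences is thus bounded by a $k$-independent multiple of $2^{-k}$, and no
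infinite path exists.

Now fix a bounded region $A$ and a large cube $\Lambda$ containing it. On the event
that all clusters with a centre in $A$ stay in $\Lambda$, exchange these clusters
between $\omega$ and $\omega'$. This creates no overlap within either sample. It
leaves unchanged the union of the samples, the clusters, and the platelets outside
$\Lambda$. Conditionally on the latter, it is therefore a weight-preserving
involution, and it exchanges the two configurations in $A$. The laws of $\nu$ and
$\nu'$ in $A$ consequently differ by at most the probability that one of these
clusters leaves $\Lambda$. This probability tends to zero as $\Lambda$ grows, so
$\nu=\nu'$.

The exchange argument needs only the Gibbs property and finiteness of the clusters.
Both persist when $\nu$ is conditioned on a tail event of positive probability. All
such conditioned states therefore coincide with $\nu$. Hence $\nu$ has a trivial
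tail, which means that it is extremal \cite{georgii}.
\end{appendix}

\end{document}
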